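\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a realization theorem]{A short proof of the realization theorem \\ for sets of lengths in numerical monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geroldinger and Schmid proved that any finite nonempty set of integers greater than one is the set of lengths of a squarefree element in some numerical monoid, with a prescribed number of factorizations of each length. We write down such a monoid in closed form and verify its properties by parity and one geometric series.
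\end{abstract}

\maketitle

\section{Introduction} \label{1}

The set of lengths of an element in a monoid records how many atoms its factorizations can have, and a basic problem of factorization theory is to decide which sets arise in a given class of monoids. All finite nonempty subsets of $\N_{\ge 2}$ arise in every Krull monoid with infinite class group and prime divisors in all classes (\cite{Ka99}), and also in the ring of integer-valued polynomials over $\Z$ (\cite{Fr13}). For the class of numerical monoids the question was recorded in \cite{Co-Ka17} and settled by Geroldinger and Schmid (\cite[Theorem 3.3]{Ge-Sc18}). They showed that each such set occurs, that the element can be taken squarefree, and that the number of its factorizations of each length can be chosen freely. Realization results for Puiseux monoids and for monoid algebras followed (\cite{Go19, Ge-Go24}).

The proof in \cite{Ge-Sc18} is an induction inside $(\Q_{\ge 0},+)$ which adds one factorization at a time. Every step needs a new large prime, a lemma on linear congruences modulo that prime, and an extension result showing that the earlier atoms and factorizations survive. In this note we prove the full statement by giving all generators at once, as integers (Theorem \ref{3.2}). We divide the even numbers $2 \cdot 5^{n-1}, 2^2 \cdot 5^{n-2}, \ldots, 2^n$ into blocks, and to each block we add the odd number that brings its sum up to $5^n$. These odd numbers exceed $5^n/3$. Hence a factorization of $5^n$ contains exactly one of them, and this one determines the rest. There is no induction, no choice of primes, and no passage through the rationals.

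Two ideas are retained from \cite{Ge-Sc18}: to aim for pairwise disjoint sets of atoms with a common sum, and to play divisibility against size. The closest other work known to us is that of Autry et al. on squarefree divisor complexes (\cite[Section 2]{A-G-L-O-P-Y18}). They obtain disjoint unions of complexes by gluing numerical monoids along coprime elements, and their iterative construction works with monoids in which sums of distinct generators factor uniquely. We use the same uniqueness property (Lemma \ref{3.1}). For geometric sequences it is known (see \cite{Ch-Go-Go20}), and we include its short proof. Our contribution is the completion of the blocks by large odd generators, which replaces both the recursion and the gluing. No cited result is used in the proofs.

\section{Background on factorizations in numerical monoids} \label{2}

We write $\N$ for the positive integers, $\N_0 = \N \cup \{0\}$, and $[r,s] = \{x \in \Z \mid r \le x \le s\}$. The sum of the elements of a finite set $B \subset \N$ is denoted by $\sigma (B)$.

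An additive submonoid $H \subset \N_0$ is {\it numerical} if it contains all sufficiently large integers, which is the case as soon as it contains two coprime positive integers. An {\it atom} of $H$ is a nonzero element that is not a sum of two nonzero elements of $H$. Thus every generating set of $H$ contains all atoms. A {\it factorization} of $a \in H$ is a representation of $a$ as a sum of atoms, and its {\it length} is the number of summands. In all representations, summands may be repeated and their order is disregarded. We denote by $\mathsf Z_k (a)$ the set of factorizations of $a$ having length $k$, and we call $\mathsf L (a) = \{k \in \N_0 \mid \mathsf Z_k (a) \ne \emptyset\}$ the {\it set of lengths} of $a$. The element $a$ is {\it squarefree} if $a = 2b+c$ with $b, c \in H$ forces $b=0$. The {\it set of distances} $\Delta (H)$ consists of all differences of consecutive elements of the sets $\mathsf L (a)$ with $a \in H$.

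In an integral domain these notions refer to multiplication, with associated elements identified.

\section{An explicit realization of sets of lengths} \label{3}

For a given $n \in \N$ we consider the decreasing sequence of integers
\[
u_j = 2^j \, 5^{n-j} \,, \qquad j \in [0,n] \,.
\]
Since $\frac25 + (\frac25)^2 + \ldots = \frac23$, we have
\begin{equation} \label{tail}
u_{t+1} + \ldots + u_n < \tfrac23 \, u_t \qquad \text{for all} \ t \in [0,n] \,.
\end{equation}

\begin{lemma} \label{3.1}
If $B \subset \{u_1, \ldots, u_n\}$, then the only way to write $\sigma (B)$ as a sum of elements of $\{u_1, \ldots, u_n\}$ is to take each element of $B$ once.
\end{lemma}

\begin{proof}
Suppose that there is a second way, say $\sum_{u \in B} u = l_1u_1 + \ldots + l_nu_n$ with $l_1, \ldots, l_n \in \N_0$. Cancel common summands until no $u_j$ occurs on both sides, and let $u_t$ be the largest summand that remains. If $u_t$ is on the right, then it exceeds the whole left side by \eqref{tail}. If $u_t$ is on the left, then it occurs just once and is the only summand in the equation not divisible by $2^{t+1}$. Both cases are impossible.
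\end{proof}

The following is \cite[Theorem 3.3]{Ge-Sc18}, with the element made explicit.

\begin{theorem} \label{3.2}
Suppose that a number $f(k) \in \N$ is given for each $k$ in a finite nonempty set $L \subset \N_{\ge 2}$, and put $n = \sum_{k \in L} (k-1) f(k)$. Then $a = 5^n$ is a squarefree element of a numerical monoid $H$ in which
\[
\mathsf L (a) = L \qquad \text{and} \qquad |\mathsf Z_k (a)| = f(k) \quad \text{for all} \ k \in L \,.
\]
\end{theorem}

\begin{proof}
Partition $\{u_1, \ldots, u_n\}$ into nonempty sets $B_1, \ldots, B_m$ such that, for each $k \in L$, exactly $f(k)$ of them have $k-1$ elements. For $i \in [1,m]$ put
\[
v_i = a - \sigma (B_i) \qquad \text{and} \qquad A_i = B_i \cup \{v_i\} \,.
\]
As $a = u_0$ is odd and $u_1, \ldots, u_n$ are even, the $v_i$ are odd. They exceed $a/3$ by \eqref{tail}, and they are pairwise distinct by Lemma \ref{3.1}. Thus $A_1, \ldots, A_m$ are pairwise disjoint subsets of $\N$ with $\sigma (A_i) = a$ and $|A_i| = |B_i|+1 \ge 2$. Let $H$ be the monoid generated by $A = A_1 \cup \ldots \cup A_m$. It is numerical because it contains $a = 5^n$ and $u_n = 2^n$. We make two assertions.

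\smallskip
\begin{enumerate}
\item[{\bf A1.}] The only representations of $a$ as a sum of elements of $A$ are $a = \sum_{w \in A_i} w$ for $i \in [1,m]$.
\item[{\bf A2.}] Every element of $A$ is an atom of $H$.
\end{enumerate}

\smallskip
\noindent
{\it Proof of} {\bf A1}. In any such representation the number of summands from $\{v_1, \ldots, v_m\}$ is odd, since $a$ is odd, and less than three, since each of them exceeds $a/3$. So there is exactly one, say $v_i$. The other summands lie in $\{u_1, \ldots, u_n\}$ and add up to $\sigma (B_i)$. By Lemma \ref{3.1} they are the elements of $B_i$, each taken once.

\smallskip
\noindent
{\it Proof of} {\bf A2}. Suppose that an element of $A_i$ is a sum of two or more elements of $A$, and substitute this sum into $a = \sum_{w \in A_i} w$. The resulting representation has more than $|A_i|$ summands, and it still involves an element of $A_i$ because $|A_i| \ge 2$. As $A_1, \ldots, A_m$ are pairwise disjoint, this contradicts {\bf A1}.

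\smallskip
By {\bf A2}, the set of atoms of $H$ is $A$, so the factorizations of $a$ are the $m$ representations in {\bf A1}. Their lengths $|B_i|+1$ lie in $L$, and each $k \in L$ occurs $f(k)$ times. Finally, an equation $a = 2b+c$ with $b, c \in H$ and $b \ne 0$ would yield a factorization with a repeated atom. There is none, whence $a$ is squarefree.
\end{proof}

For instance, let $L = \{2,4\}$, $f(2)=2$, and $f(4)=1$. Then $n=5$, and
\[
3125 \ = \ 1250 + 1875 \ = \ 500 + 2625 \ = \ 200 + 80 + 32 + 2813
\]
are all the factorizations of $5^5$ in the monoid generated by the eight summands shown.

\smallskip
For completeness we derive the two consequences given in \cite[Corollaries 3.4 and 3.5]{Ge-Sc18}, by the arguments used there. The first one goes back to \cite{B-C-K-R06}.

\begin{corollary} \label{3.3}
Any $d_1, \ldots, d_r \in \N$ lie in the set of distances of a single numerical monoid.
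\end{corollary}

\begin{proof}
Apply Theorem \ref{3.2} to $L = \{2 + d_1 + \ldots + d_i \mid i \in [0,r]\}$ and any $f$.
\end{proof}

The second one concerns the algebra $K[H] \subset K[X]$ spanned over a field $K$ by the monomials $X^h$ with $h \in H$.

\begin{corollary} \label{3.4}
Take $L$, $f$, $a$, and $H$ as in Theorem \ref{3.2}. Over any field $K$, the monomial $X^a$ is squarefree in $K[H]$, its set of lengths is $L$, and it has $f(k)$ factorizations of length $k$ for each $k \in L$.
\end{corollary}

\begin{proof}
The units of $K[H]$ are the nonzero constants, and every divisor of a monomial in $K[X]$ is a monomial up to such a constant. Hence, for $h \in H$, the decompositions of $X^h$ as a product in $K[H]$ correspond, up to units, to the decompositions of $h$ as a sum in $H$. So atoms, factorizations, and squarefreeness carry over under $h \mapsto X^h$.
\end{proof}

\end{document}
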